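\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Ex}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Invariance of Matkowski means and mass distributions]{On the invariance problem for Matkowski means and its interplay with mass distributions of quasi-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Matkowski--Sut\^o problem asks when one quasi-arithmetic mean is invariant with respect to two others. Its extension to generalized weighted quasi-arithmetic means (Matkowski means) involves six unknown monotone functions and has so far been treated under differentiability assumptions. We solve the extended problem for means of two variables, assuming only the continuity and strict monotonicity needed to define them. In every solution the generators either satisfy linear relations piecewise, in which case they may be singular, or arise from two trajectories of a quadratic Hamiltonian on one conic, in which case they are real analytic functions of each other. One step of the proof resembles a mechanism known from Archimedean copulas, where the conditional distributions inherit their regularity from one univariate measure. As consequences we remove all smoothness assumptions from a theorem of Baj\'ak and P\'ales and obtain an identifiability result for causal models with non-smooth noise.
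\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given continuous functions $h,k$ on an interval $I$ which are strictly monotone in the same sense, the \emph{generalized weighted quasi-arithmetic mean}, or \emph{Matkowski mean} \cite{Mat10}, is defined by
$$
\cM_{h,k}(x,y)=(h+k)^{-1}\big(h(x)+k(y)\big).
$$
The choice $h=k$ gives the quasi-arithmetic means, and proportional $h,k$ give the weighted ones. The \emph{invariance problem} is to find all Matkowski means $K,M,N$ with
\begin{equation}\label{eq:inv}
K\big(M(x,y),N(x,y)\big)=K(x,y),\qquad x,y\in I.
\end{equation}
Equivalently, it asks when the Gauss iteration of two Matkowski means converges to a third one (see \cite{DP} and the survey \cite{JJ}).

For quasi-arithmetic means the analytic solutions were found by Sut\^o \cite{Suto} and the twice continuously differentiable ones by Matkowski \cite{Mat99}. Dar\'oczy and P\'ales \cite{DP} removed the regularity assumptions, and Jarczyk \cite{Jar} did the same for weighted quasi-arithmetic means. Less is known for Matkowski means. Baj\'ak and P\'ales \cite{BP} settled the case in which $K$ is the arithmetic mean and the other generators are four times continuously differentiable, and Matkowski \cite{Mat14} gave a family of solutions depending on arbitrary functions. The problem leads to an equation of the form
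\begin{equation}\label{eq:E}
A(s+t)+B\big(P(s)+Q(t)\big)=F(s)+G(t).
\end{equation}
In the work closest to ours, Kiss \cite{Kiss} solved such an equation for continuously differentiable unknowns whose inner functions have non-vanishing derivatives. T\'oth \cite{Toth} studied an auxiliary equation with a view to assuming differentiability only, and proposed to treat the invariance problem under weaker, more natural assumptions. Symmetric special cases of \eqref{eq:E} have been solved without smoothness in \cite{Frank} and \cite{JMP}. To our knowledge the invariance problem for merely continuous generators has remained open. A blanket regularity theorem cannot hold for it, since there are solutions with singular generators.

This paper has two aims. \emph{First}, we determine the structure of all continuous solutions of \eqref{eq:E} with strictly increasing $P,Q$ and locally Lipschitz $A$ (Theorem \ref{th:E}). \emph{Second}, we observe that the Lipschitz condition is automatic for means, and deduce a necessary and sufficient description of all solutions of \eqref{eq:inv} (Theorem \ref{th:main}).

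The regularity argument has a parallel in the study of Archimedean copulas by Kasper, Dietrich and Trutschnig \cite{KDT}. They write each conditional distribution function of such a copula as a rescaled and reparametrized piece of one function, the top derivative of the generator, which encodes the Williamson measure. This locates the mass of the copula on its level sets and, by the chain rule, passes regularity or singularity from the measure to the conditional distributions. Each term on the left of \eqref{eq:E} is a quasi-sum, just like an Archimedean copula, and the equation says that their mass distributions are opposite. A similar transfer can therefore be run from $A'$ to $B'$ and back. Where the two families of level sets cross, it connects any two nearby points, so differentiability of $A'$ at one point spreads to all of them. We follow \cite{KDT} in looking at mass along level sets, but use none of its theorems.

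Several other ideas have precedents. Smoothing by integration is standard for functional equations \cite{Jarai}, and Lebesgue's differentiation theorem is a basic tool in \cite{DP}. The principle that $C^1$-homogeneity forces smoothness appears in \cite{RSS}. For smooth solutions the appearance of a conic is what the theorems of Graf--Sauer and Lie in web geometry predict (see \cite{PP}); we give a direct proof.

Section \ref{sec:2} fixes notation and reduces \eqref{eq:inv} to \eqref{eq:E}. Section \ref{sec:3} contains the regularity argument and Section \ref{sec:4} the analysis of \eqref{eq:E}. The invariance problem is solved in Section \ref{sec:5}. Section \ref{sec:6} gives examples and the application to causal models, and the Appendix verifies that conics do produce solutions.

\section{Notation and preliminaries}\label{sec:2}

Throughout, $I,S,T$ are non-empty open intervals, and a \emph{generator} is a continuous, strictly increasing real function on such an interval. This is no restriction, because $\cM_{-h,-k}=\cM_{h,k}$ and because \eqref{eq:inv} extends to endpoints by continuity.

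Let $K=\cM_{f,g}$, $M=\cM_{h,k}$ and $N=\cM_{p,q}$ with generators on $I$. Then \eqref{eq:inv} reads
\begin{equation}\label{eq:inv2}
f(M(x,y))+g(N(x,y))=f(x)+g(y).
\end{equation}
Put $S=h(I)$ and $T=k(I)$, so that $(h+k)(I)=S+T$, and define
\begin{equation}\label{eq:subst}
\begin{aligned}
P&=p\circ h^{-1},& F&=f\circ h^{-1},& A&=f\circ(h+k)^{-1},\\
Q&=q\circ k^{-1},& G&=g\circ k^{-1},& B&=g\circ(p+q)^{-1}.
\end{aligned}
\end{equation}
In the variables $s=h(x)$, $t=k(y)$, equation \eqref{eq:inv2} becomes \eqref{eq:E} on $R:=S\times T$.

In general, a \emph{solution} of \eqref{eq:E} on $R$ consists of generators $P,Q$ and continuous functions $A,B,F,G$. We write $W(s,t)=P(s)+Q(t)$. The equation has two symmetries. One exchanges $s$ and $t$. The other passes to the variables $\sigma=P(s)$, $\tau=Q(t)$ and exchanges $A$ and $B$.

For $u\in S+T$ and $w\in W(R)$ consider the level sets
$$
L_u=\{(s,t)\in R: s+t=u\},\qquad L^*_w=\{(s,t)\in R: W(s,t)=w\}.
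$$
The preimage of an interval under $s+t$ or under $W$ is convex in suitable coordinates, hence connected. For $J\subseteq S+T$ let $S_J=S\cap(J-T)$ and $T_J=T\cap(J-S)$ be the projections of $\bigcup_{u\in J}L_u$, with $S_u:=S_{\{u\}}$ and $T_u:=T_{\{u\}}$. If $J$ is a point or an interval, these projections are open intervals.

\begin{Lemma}\label{lem:levels}
For arbitrary generators $P,Q$, if one of $L_u$, $L^*_w$ contains the other, then they are equal.
\end{Lemma}
\begin{proof}
By symmetry assume $L_u\subseteq L_w^*$. Each vertical line meets $L_w^*$ at most once, so $L_u=L_w^*\cap(S_u\times T)$ is open in $L_w^*$. It is also closed and non-empty, and $L^*_w$ is connected.
\end{proof}

\begin{Lemma}\label{lem:lip}
If $A$ and $B$ are non-decreasing in a solution of \eqref{eq:E}, then $A$ is locally Lipschitz.
\end{Lemma}
\begin{proof}
For $s<s'$ in $S$ and $t\in T$ we have $0\le A(s'+t)-A(s+t)\le F(s')-F(s)$. In particular $F$ is monotone, so for given $u$ we may pick $s\in S_u$ at which $F$ has a finite derivative. The right Dini derivatives of the continuous function $A$ then lie in $[0,F'(s)]$ at every point of $s+T$. Hence $A$ is Lipschitz on this neighbourhood of $u$.
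\end{proof}

\section{Mass distribution, kernels and regularity of quasi-sums}\label{sec:3}

Fix a solution of \eqref{eq:E} with locally Lipschitz $A$. As for copulas, a function $U$ on $R$ assigns to a rectangle $[s,s']\times[t,t']$ the (signed) mass
$$
U(s',t')-U(s',t)-U(s,t')+U(s,t).
$$
By \eqref{eq:E} the functions $A(s+t)$ and $B(W(s,t))$ assign opposite masses. The part of the Williamson measure is played by $A''$ and $B''$, which for now are only distributions. Let $\Sigma_A$ be the support of $A''$, that is, the set of points near which $A$ is not affine, and define $\Sigma_B$ likewise.

\begin{Lemma}\label{lem:support}
For $(s,t)\in R$ we have $s+t\in\Sigma_A$ if and only if $W(s,t)\in\Sigma_B$. Moreover the set
$$
\Omega=\big\{(s,t)\in R:\ s+t\in\Sigma_A,\ L_{s+t}\ne L^*_{W(s,t)}\big\}
$$
is open and contains both level sets through each of its points.
\end{Lemma}
\begin{proof}
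If $A$ is affine near $s+t$, then $B(\sigma+\tau)$ gives mass zero to all small squares near $(P(s),Q(t))$. So $B(w+2\delta)-2B(w+\delta)+B(w)=0$ for $w$ near $W(s,t)$ and small $\delta>0$, and the continuous function $B$ is affine near $W(s,t)$. The converse is symmetric.

By Lemma \ref{lem:levels}, a point of $L_u$ lies in $\Omega$ exactly when $u\in\Sigma_A$ and $W$ is non-constant on $L_u$. This condition depends on $u$ only, and the same reasoning applies to the sets $L_w^*$.

Finally let $L_u\subseteq\Omega$. Then $W(L_u)$ is a non-degenerate interval contained in $\Sigma_B$. Pick a point of $L_u$ which $W$ maps into the interior of this interval. A neighbourhood of that point is mapped into $\Sigma_B$, so $u$ is interior to $\Sigma_A$. By continuity $W$ is also non-constant on $L_{u'}$ for $u'$ near $u$. Hence $\Omega$ is open.
\end{proof}

Let $S^\Omega$, $T^\Omega$, $O_A$, $O_B$ be the images of $\Omega$ under $s$, $t$, $s+t$, $W$, respectively. All four sets are open. The next lemma gives the counterpart of the formula for the Markov kernel in \cite{KDT}.

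\begin{Lemma}\label{lem:kernel}
The functions $P,F$ are $C^1$ on $S^\Omega$ and $Q,G$ are $C^1$ on $T^\Omega$, with $P',Q'>0$. The derivatives $a=A'$ and $b=B'$ exist and are continuous on $O_A$ and $O_B$, and on $\Omega$
\begin{equation}\label{eq:kernel}
\begin{aligned}
a(s+t)+P'(s)\,b(W(s,t))&=F'(s),\\
a(s+t)+Q'(t)\,b(W(s,t))&=G'(t).
\end{aligned}
\end{equation}
Every level set of either family contained in $\Omega$ has a point with $P'(s)\neq Q'(t)$.
\end{Lemma}
Points of $\Omega$ with $P'(s)\ne Q'(t)$ will be called \emph{transversal}.
\begin{proof}
(i) Let $(s_0,t_0)\in\Omega$ and let $T_0\subseteq T^\Omega$ be an open interval around $t_0$. Since $B$ is not affine on $P(s_0)+Q(T_0)$, some $\chi\in C_c^\infty(Q(T_0))$ satisfies $\int B(P(s_0)+\tau)\chi''(\tau)\dd\tau\neq0$. Thus the smooth function
$$
\Phi(\sigma)=\int B(\sigma+\tau)\chi'(\tau)\dd\tau
$$
has non-zero derivative at $P(s_0)$. Integrating \eqref{eq:E} against the signed measure $\chi'(Q(t))\dd Q(t)$, whose total mass is zero, gives
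\begin{equation}\label{eq:smooth}
\Phi(P(s))=\mathrm{const}-\int A(s+t)\chi'(Q(t))\dd Q(t).
\end{equation}
The right-hand side is locally Lipschitz, so $P$ is Lipschitz near $s_0$. Exchanging $s$ and $t$ shows that $Q$ is locally Lipschitz on $T^\Omega$.

Consequently the measure in \eqref{eq:smooth} has a bounded, compactly supported density $\rho$. The integral then has the derivative $\int A'(s+t)\rho(t)\dd t$, which is continuous in $s$ by continuity of translations in $L^1$. Hence $P$ is $C^1$ near $s_0$. Integrating \eqref{eq:E} against $\chi_0(Q(t))\dd Q(t)$, where $\chi_0\in C_c^\infty(Q(T_0))$ and $\int\chi_0=1$, shows in the same way that $F$ is $C^1$ near $s_0$. The claims for $Q$ and $G$ are symmetric.

(ii) Suppose $P'(s)=0$ for some $s\in S^\Omega$. As $Q$ is strictly increasing and $\Omega$ is open, there is a $t$ with $(s,t)\in\Omega$ and $Q'(t)>0$. The identity
\begin{equation}\label{eq:B}
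B(P(s)+\tau)=F(s)+G(Q^{-1}(\tau))-A(s+Q^{-1}(\tau))
\end{equation}
shows that $B$ is Lipschitz near $W(s,t)$. So for $t'$ near $t$ the function $B(P(\cdot)+Q(t'))$ has derivative zero at $s$, and \eqref{eq:E} gives $A'(s+t')=F'(s)$. Then $A$ is affine near $s+t\in\Sigma_A$, a contradiction. Thus $P'>0$, and likewise $Q'>0$.

(iii) Along $L_u\subseteq\Omega$ the function $W$ is non-constant and has $s$-derivative $P'-Q'$. Along $L_w^*\subseteq\Omega$ the function $s+t$ is non-constant and has $s$-derivative $1-P'/Q'$. So each of these level sets has a transversal point. Near such a point $(u,w)=(s+t,W(s,t))$ are $C^1$ coordinates, in which
\begin{equation}\label{eq:coord}
A(u)+B(w)=F(s(u,w))+G(t(u,w)).
\end{equation}
Fixing $w$ or $u$ shows that $A\in C^1(O_A)$ and $B\in C^1(O_B)$. Differentiating \eqref{eq:E} gives \eqref{eq:kernel}.
\end{proof}

We now pass regularity back and forth through \eqref{eq:kernel}.

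\begin{theorem}\label{th:reg}
The functions $P,F$ are $C^\infty$ on $S^\Omega$, and $Q,G$ are $C^\infty$ on $T^\Omega$. The functions $A$ and $B$ are $C^\infty$ on $O_A$ and $O_B$, respectively, and their second derivatives have no zeros there.
\end{theorem}
\begin{proof}
Let $(s,t)\in\Omega$. By \eqref{eq:kernel}, for $u$ near $s+t$,
$$
a(u)=F'(s)-P'(s)\,b(\theta(u)),\qquad \theta(u):=P(s)+Q(u-s).
$$
Here $P'(s)>0$ and $\theta$ is a local $C^1$ diffeomorphism. So each of the following three properties holds for $a$ at $s+t$ if and only if it holds for $b$ at $W(s,t)$: having a local extremum, having a finite derivative, having derivative zero.

On a suitable neighbourhood of a transversal point the pair $(s+t,W(s,t))$ ranges over a full product $J\times J^*$ of open intervals. Hence each of the three properties either holds for $a$ on all of $J$ and for $b$ on all of $J^*$, or fails at all of these points.

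A real function has at most countably many local extreme values. If $a$ had a local extremum at every point of $J$, it would therefore be constant on $J$ by continuity, contradicting $J\subseteq\Sigma_A$. So $a$ has no local extremum in $J$ and is strictly monotone there. By Lebesgue's theorem it has a finite derivative at some point of $J$, hence at all of them. This derivative does not vanish identically, hence it vanishes nowhere. The same follows for $b$ on $J^*$.

By Lemma \ref{lem:kernel} such intervals cover $O_A$ and $O_B$. We may now differentiate the first line of \eqref{eq:kernel} in $t$ and obtain
\begin{equation}\label{eq:density}
a'(s+t)=-P'(s)Q'(t)\,b'(W(s,t))\neq0\qquad\text{on }\Omega.
\end{equation}

Assume that $P,Q$ are $C^r$ on $S^\Omega,T^\Omega$ for some $r\geq1$. Then the coordinates $(u,w)$ near a transversal point are $C^r$. Fixing $w$ or $u$ in \eqref{eq:density} shows that $a'$ and $b'$ are $C^{r-1}$, so $a$ and $b$ are $C^r$. Given $(s_0,t)\in\Omega$, take $t'\ne t$ close to $t$. Since $b'\ne0$, equation \eqref{eq:kernel} yields
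$$
P'(s)=-\frac{a(s+t)-a(s+t')}{b(W(s,t))-b(W(s,t'))}
$$
for $s$ near $s_0$. So $P$ is $C^{r+1}$, and likewise $Q$. By induction $P,Q,A,B$ are $C^\infty$, and then so are $F,G$ by \eqref{eq:E}.
\end{proof}

\section{Characterizing quasi-sums with opposite mass distributions}\label{sec:4}

For a real polynomial $H$ on $\R^2$ of degree at most two let $v=(-\partial_2H,\partial_1H)$ be its Hamiltonian vector field, so that $\det(\xi,v(z))=\nabla H(z)\cdot\xi$. The field $v$ is affine. If $\Lambda$ is its linear part, then $\det(\xi,\Lambda\eta)$ is the Hessian form of $H$ and hence symmetric in $\xi,\eta$. Since the trapezoidal rule is exact for affine functions,
\begin{equation}\label{eq:trap}
\det\big(z-z',\,v(z)+v(z')\big)=2\big(H(z)-H(z')\big),\qquad z,z'\in\R^2.
\end{equation}

We call non-constant curves $X=(X_1,X_2):S\to\R^2$ and $Y=(Y_1,Y_2):T\to\R^2$ a \emph{conic pair} on $R$ if the following two conditions hold.
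\begin{itemize}
\item For one such $H$ we have $\dot X=v(X)$, $\dot Y=v(Y)$ and $H(X)=H(Y)=0$.
\item We have $X_1,Y_1>0$, and for no $(s,t)\in R$ is the \emph{chord} through $X(s)$ and $Y(t)$ vertical. If $X(s)=Y(t)$, the chord means the tangent line, with direction $\dot X(s)$.
\end{itemize}
Non-constant trajectories have non-vanishing velocity, so the tangent is defined. We write the chord as $z_2=m(s,t)\,z_1+n(s,t)$. The following theorem is the goal of this section and will be proved in three lemmas.

\begin{theorem}\label{th:E}
For every solution of \eqref{eq:E} with locally Lipschitz $A$ one of the following two cases occurs.
\begin{enumerate}
\item The following conditions both hold.
\begin{enumerate}
\item For each $u\in\Sigma_A$ the maps $(P,F)$ on $S_u$ and $(Q,G)$ on $T_u$ are affine and have the same derivative.
\item For each component $J$ of $(S+T)\setminus\Sigma_A$ there are constants $\alpha,\beta$ such that $A'(s+t)=\alpha$ and $B'(W(s,t))=\beta$ whenever $s+t\in J$. Moreover $F(s)-\alpha s-\beta P(s)$ is constant on $S_J$, and $G(t)-\alpha t-\beta Q(t)$ is constant on $T_J$.
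\end{enumerate}
\item All six functions are real analytic, $A''$ and $B''$ have no zeros, and there is a conic pair on $R$ with
\begin{equation}\label{eq:conic}
P'=\frac1{X_1},\qquad F'=\frac{X_2}{X_1},\qquad Q'=\frac1{Y_1},\qquad G'=\frac{Y_2}{Y_1},
\end{equation}
as well as $A'(s+t)=m(s,t)$ and $B'(W(s,t))=n(s,t)$.
\end{enumerate}
\end{theorem}

\begin{Lemma}\label{lem:flat}
If $\Omega=\emptyset$, then case (1) occurs.
\end{Lemma}
\begin{proof}
We start with (b). The band $\{s+t\in J\}$ is open and connected. By Lemma \ref{lem:support} its image under $W$ is an interval disjoint from $\Sigma_B$. So $A$ is affine on $J$ and $B$ is affine on this image, with slopes $\alpha$ and $\beta$, say. By \eqref{eq:E} the sum of $F(s)-\alpha s-\beta P(s)$ and $G(t)-\alpha t-\beta Q(t)$ is constant on the band. Each summand is therefore locally constant, hence constant, on the interval $S_J$ or $T_J$.

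For (a) put $\Pi=(P,F)$ and $\Theta=(Q,G)$, and let $u\in\Sigma_A$. Since $\Omega=\emptyset$, the function $W$ is constant on $L_u$. Together with \eqref{eq:E} this shows that
\begin{equation}\label{eq:reflect}
\Pi(s)+\Theta(u-s)\quad\text{is constant on }S_u.
\end{equation}
It thus suffices to prove that $\Pi$ is affine on $S_u$.

Suppose first that $u+\delta_j\in\Sigma_A$ for some non-zero $\delta_j\to0$. Compare \eqref{eq:reflect} for $u$ and for $u+\delta_j$. On any compact subinterval of $S_u$ the quotient $(\Pi(s+\delta_j)-\Pi(s))/\delta_j$ is then constant for large $j$. These quotients converge to $\Pi'$ as distributions, so $\Pi''=0$ on $S_u$.

Otherwise $u$ is the common endpoint of two components $J_\pm$, with constants $\alpha_\pm,\beta_\pm$. Here $\alpha_+\neq\alpha_-$ because $u\in\Sigma_A$. As $T$ is open, $S_u\subseteq S_{J_+}\cap S_{J_-}$. By (b) the function $(\alpha_+-\alpha_-)s+(\beta_+-\beta_-)P(s)$ is constant on $S_u$. Hence $\beta_+\ne\beta_-$ and $P$ is affine on $S_u$, and so is $F$ by (b).
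\end{proof}

Now assume $\Omega\ne\emptyset$. Wherever the functions involved are $C^1$ and $P',Q'>0$, set
$$
X(s)=\frac{(1,F'(s))}{P'(s)},\qquad Y(t)=\frac{(1,G'(t))}{Q'(t)}.
$$
For $(s,t)\in\Omega$, equation \eqref{eq:kernel} says that $X(s)$ and $Y(t)$ lie on the line with slope $a(s+t)$ and intercept $b(W(s,t))$. With $d(s,t)=X_1(s)-Y_1(t)$ we get
\begin{equation}\label{eq:chord}
X(s)-Y(t)=d(s,t)\,\big(1,a(s+t)\big).
\end{equation}
In particular $(s,t)$ is transversal if and only if $X(s)\neq Y(t)$. Differentiating \eqref{eq:chord} in $s$ and in $t$ gives
\begin{equation}\label{eq:det}
\det(X-Y,\dot X)=-\det(X-Y,\dot Y)=d(s,t)^2\,a'(s+t).
\end{equation}
By Theorem \ref{th:reg} this number is non-zero at transversal points.

\begin{Lemma}\label{lem:local}
If $(s_0,t_0)$ is transversal, then there is a polynomial $H$ of degree at most two such that $\dot X=v(X)$ and $H(X)=0$ near $s_0$, and $\dot Y=v(Y)$ and $H(Y)=0$ near $t_0$.
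\end{Lemma}
\begin{proof}
A superscript $0$ denotes evaluation at $s_0$ or $t_0$. By \eqref{eq:det} the vectors $\dot Y^0$ and $X^0-Y^0$ form a basis. Choose $H$ with
$$
H(Y^0)=0,\qquad v(Y^0)=\dot Y^0,\qquad \Lambda\dot Y^0=\ddot Y^0,\qquad H(X^0)=0.
$$
This is possible: the first two conditions fix the value and the gradient at $Y^0$, the third fixes one column of the Hessian in this basis, and the fourth fixes its remaining diagonal entry.

Put $e(s)=\dot X(s)-v(X(s))$. By \eqref{eq:det},
\begin{equation}\label{eq:basic}
\det(X-Y,\dot X+\dot Y)=0
\end{equation}
near $(s_0,t_0)$. Setting $t=t_0$ and using \eqref{eq:trap} gives $\det(X-Y^0,e)=-2H(X)$. Differentiating \eqref{eq:basic} in $t$ at $t_0$ gives
$$
\det(\dot Y^0,\dot X)=\det(X-Y^0,\Lambda\dot Y^0)=\det\big(\dot Y^0,\Lambda(X-Y^0)\big)=\det\big(\dot Y^0,v(X)\big),
$$
that is, $\det(\dot Y^0,e)=0$. These two equations for $e$ imply $|e|\le C|H(X)|$ near $s_0$. On the other hand
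$$
\frac{\mathrm d}{\mathrm ds}H(X)=\det(\dot X,v(X))=-\det(\dot X,e).
$$
Since $H(X^0)=0$, Gronwall's lemma yields $H(X)=0$ and then $e=0$ near $s_0$.

Next put $\tilde e(t)=\dot Y(t)-v(Y(t))$. Now \eqref{eq:basic} and \eqref{eq:trap} give $\det(X-Y,\tilde e)=2H(Y)$, and differentiating in $s$ gives $\det(\dot X,\tilde e)=0$. For $t$ near $t_0$ the vectors $X^0-Y(t)$ and $\dot X^0$ form a basis, so $|\tilde e|\le C|H(Y)|$. The same Gronwall argument yields $H(Y)=0$ and $\tilde e=0$ near $t_0$.
\end{proof}

\begin{Lemma}\label{lem:global}
If $\Omega\neq\emptyset$, then $\Omega=R$ and case (2) occurs.
\end{Lemma}
\begin{proof}
Take a transversal point $(s_0,t_0)$ and $H$ as in Lemma \ref{lem:local}. Let $\bar X,\bar Y:\R\to\R^2$ be the trajectories of the affine field $v$ which agree with $X,Y$ near $s_0,t_0$. They are real analytic and lie on $\{H=0\}$. By \eqref{eq:det} they are non-constant, so their velocities never vanish. Let $S_0\subseteq S$ be the largest open interval around $s_0$ on which $X$ is defined and equals $\bar X$, and define $T_0$ likewise. Then $P,F$ are analytic on $S_0$ and $Q,G$ are analytic on $T_0$.

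We claim that $S_0+T_0\subseteq O_A$. Let $u\in S_0+T_0$, and suppose that $W$ is constant on $L_u\cap(S_0\times T_0)$. By \eqref{eq:E} so is $F(s)+G(t)$, and hence $\bar X(s)=\bar Y(u-s)$ on an interval. Differentiation gives $v(\bar X)=-v(\bar X)$ there, which is impossible. So $L_u$ contains a point of $S_0\times T_0$ with $P'\ne Q'$. Near that point \eqref{eq:coord} holds in analytic coordinates, and $A$ is analytic near $u$. Thus $A$ is analytic on the interval $S_0+T_0$. It is not affine near $s_0+t_0$, so $S_0+T_0\subseteq\Sigma_A$. As $W$ is non-constant on each of these $L_u$, the claim follows.

Suppose that $S_0$ has an endpoint $s^*\in S$. For all $t\in T_0$ we have $s^*+t\in S_0+T_0$, hence $(s^*,t)\in\Omega$. Since $Y$ is non-constant on $T_0$, we can choose $t$ with $Y(t)\ne X(s^*)$, which makes $(s^*,t)$ transversal. By Lemma \ref{lem:local} the curve $X$ is analytic near $s^*$, so it equals $\bar X$ there. This contradicts maximality. Hence $S_0=S$, likewise $T_0=T$, and $\Omega=R$.

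Analyticity of $B$ follows from \eqref{eq:B}, and $A'',B''$ have no zeros by Theorem \ref{th:reg}. If $X(s)\ne Y(t)$, the chord is the line with slope $a(s+t)$ and intercept $b(W(s,t))$. If $X(s)=Y(t)$, differentiating \eqref{eq:chord} in $s$ shows that $\dot X(s)$ is parallel to $(1,a(s+t))$, so the same is true. Thus $(X,Y)$ is a conic pair with the stated properties.
\end{proof}

Lemmas \ref{lem:flat} and \ref{lem:global} together prove Theorem \ref{th:E}.

\section{Matkowski means and the invariance equation}\label{sec:5}

For $E\subseteq I$ let $I_1(E)$ and $I_2(E)$ be the projections of $M^{-1}(E)$ to the first and the second coordinate, and write $I_j(z)=I_j(\{z\})$. Both projections contain $E$, because $M(z,z)=z$. We can now solve the invariance problem.

\begin{theorem}\label{th:main}
Let $f,g,h,k,p,q$ be continuous and strictly increasing on $I$. The means $K=\cM_{f,g}$, $M=\cM_{h,k}$, $N=\cM_{p,q}$ satisfy \eqref{eq:inv} if and only if one of the following conditions holds.
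\begin{itemize}
\item[(L)] There is a relatively closed set $Z\subseteq I$ with the following two properties.
\begin{itemize}
\item[(L1)] For each $z\in Z$ there are $c,c'>0$ such that $p-ch$ and $f-c'h$ are constant on $I_1(z)$, while $q-ck$ and $g-c'k$ are constant on $I_2(z)$.
\item[(L2)] For each component $J$ of $I\setminus Z$ there are $\alpha,\beta>0$ such that $f-\alpha h-\beta p$ is constant on $I_1(J)$, $g-\alpha k-\beta q$ is constant on $I_2(J)$, and $\alpha k-\beta p$ is constant on $J$.
\end{itemize}
\item[(C)] There is a conic pair on $h(I)\times k(I)$ with $m,n>0$ such that the functions $P,Q,F,G$ from \eqref{eq:subst} satisfy \eqref{eq:conic}, and $\kappa=k\circ h^{-1}$ solves
\begin{equation}\label{eq:ode}
\kappa'(s)=\frac{n(s,\kappa(s))}{m(s,\kappa(s))\,X_1(s)}.
\end{equation}
\end{itemize}
In case \emph{(C)} each of the six generators is a real analytic function, with positive derivative, of any other one.
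\end{theorem}
\begin{proof}
(i) Assume \eqref{eq:inv}. The functions \eqref{eq:subst} solve \eqref{eq:E} and are strictly increasing, so Theorem \ref{th:E} applies by Lemma \ref{lem:lip}.

In case (1) set $Z=(h+k)^{-1}(\Sigma_A)$. The map $(x,y)\mapsto(h(x),k(y))$ takes $M^{-1}(z)$ onto $L_{(h+k)(z)}$. So (1a) is (L1), and (1b) gives the first two relations in (L2). The constants are positive because all functions are strictly increasing. On a component $J$ of $I\setminus Z$ we also have $f=A\circ(h+k)=\alpha(h+k)+\mathrm{const}$. Comparing this with the first relation gives the third.

In case (2) the derivatives $A',B'$ are non-negative and have no local minima, as $A'',B''\ne0$. Hence $m,n>0$. By the definition of $A$,
\begin{equation}\label{eq:diag}
A(s+\kappa(s))=F(s),
\end{equation}
so $\kappa$ is analytic. Since $F'=X_2/X_1=m+n/X_1$, differentiating \eqref{eq:diag} gives \eqref{eq:ode}.

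(ii) Assume (L), and let $M(x,y)=z\in Z$. Then $x,z\in I_1(z)$ and $y,z\in I_2(z)$, so (L1) gives
$$
p(x)+q(y)-p(z)-q(z)=c\,\big(h(x)+k(y)-h(z)-k(z)\big)=0.
$$
Thus $N(x,y)=z$, and in the same way $K(x,y)=z$. So \eqref{eq:inv} holds on $M^{-1}(Z)$. Lemma \ref{lem:levels} shows in addition that $M^{-1}(Z)=N^{-1}(Z)$.

Let $J$ be a component of $I\setminus Z$. The set $N(M^{-1}(J))$ is connected, avoids $Z$ and contains $J$, so it equals $J$. By (L2) the functions $f-\alpha(h+k)$ and $g-\beta(p+q)$ are constant on $J$. On $M^{-1}(J)$ we therefore have
\begin{align*}
f(M(x,y))+g(N(x,y))&=\alpha\big(h(x)+k(y)\big)+\beta\big(p(x)+q(y)\big)+\mathrm{const}\\
&=f(x)+g(y)+\mathrm{const}.
\end{align*}
Taking $x=y\in J$ shows that the last constant is zero.

(iii) Assume (C). Lemma \ref{lem:converse} provides functions $\tilde A,\tilde B$ which solve \eqref{eq:E} together with $P,Q,F,G$, and $\tilde A'(s+t)=m(s,t)$. By \eqref{eq:ode} the function $\tilde A(s+\kappa(s))-F(s)$ is constant. Moving this constant from $\tilde A$ to $\tilde B$, we get $\tilde A\circ(h+k)=f$. Evaluating \eqref{eq:E} at $(h(x),k(x))$ then gives $\tilde B\circ(p+q)=g$. So \eqref{eq:E} is exactly \eqref{eq:inv2}.

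Finally, in case (C) we have $X_2=mX_1+n>0$ and likewise $Y_2>0$. Hence $P,F,Q,G,\kappa$ are analytic with positive derivatives, which proves the last assertion.
\end{proof}

\begin{Rem}
For $Z=I$, condition (L) gives $K=M=N$. For $Z=\emptyset$ it gives, after rescaling, the identity
$$
\cM_{h+k,\,k+q}\circ(\cM_{h,k},\cM_{k,q})=\cM_{h+k,\,k+q}
$$
with three arbitrary generators (cf.\ \cite{Mat14}). All other solutions of type (L) are glued from these two along level sets. If $p\circ h^{-1}$ is affine on no interval, then $Z$ must be empty.
\end{Rem}

\begin{Rem}
Condition (C) is a recipe. Choose a conic pair with $m,n>0$, a solution $\kappa$ of \eqref{eq:ode} on an open subinterval of $S$ with values in $T$, and an increasing homeomorphism $h$ of $I$ onto that subinterval. Put $k=\kappa\circ h$ and integrate \eqref{eq:conic}. This produces all solutions of type (C). Since $\Lambda$ has trace zero, $\Lambda^2$ is a multiple of the identity. The coordinates of $X$ and $Y$ are therefore linear combinations of $1,s,s^2$, of $1,e^{\omega s},e^{-\omega s}$, or of $1,\cos\omega s,\sin\omega s$. In particular $P,Q,F,G$ are elementary functions.
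\end{Rem}

Baj\'ak and P\'ales \cite{BP} proved the next statement under the additional assumption that $h,k,p,q$ are four times continuously differentiable with positive derivatives. We use their theorem in this form and remove the assumption.

\begin{Cor}\label{cor:BP}
Let $M=\cM_{h,k}$ and $N=\cM_{p,q}$ with continuous, strictly increasing $h,k,p,q$. Then $M(x,y)+N(x,y)=x+y$ on $I^2$ if and only if one of the following holds.
\begin{enumerate}
\item For some $r\neq0$ and $\lambda\in(0,1)$,
$$
e^{rM(x,y)}=\lambda e^{rx}+(1-\lambda)e^{ry},\qquad e^{-rN(x,y)}=(1-\lambda)e^{-rx}+\lambda e^{-ry}.
$$
\item For some $\phi$ such that $\phi$ and $\mathrm{id}-\phi$ are strictly increasing,
$$
M(x,y)=\phi(x)+y-\phi(y),\qquad N(x,y)=x-\phi(x)+\phi(y).
$$
\end{enumerate}
\end{Cor}
\begin{proof}
Both pairs clearly have sum $x+y$. For the converse apply Theorem \ref{th:main} with $f=g=\mathrm{id}$. In case (C) the generators are analytic with positive derivatives, so \cite{BP} applies.

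In case (L) the function $h+k$ is affine near every point of $Z$ by (L1), and near every other point by (L2). Hence $h+k$ is affine on $I$. Rescaling and shifting the generators, we may assume $h+k=\mathrm{id}$. Then (2) holds with $\phi=h$.
\end{proof}

\section{Singular and analytic solutions}\label{sec:6}

We first show that the gluing allowed by (L) does occur, and that (C) contains solutions beyond those of Corollary \ref{cor:BP}.

\begin{Ex}
Let $I=(0,\infty)$ and $p=\mathrm{id}$. Let $k$ be an increasing homeomorphism of $I$ with $k=\mathrm{id}$ on $[1,\infty)$, and let $h,q$ be generators with $h=p$ and $q=k$ on $(0,2]$. Put $f=h+p$ and $g=k+q$. If $M(x,y)\le1$, then $h(x)+k(y)\le2$, so $x,y<2$. Hence (L) holds with $Z=(0,1]$, $c=\alpha=\beta=1$ and $c'=2$. The function $k$ may be singular on $(0,1)$, and $h,q$ may be singular on $(2,\infty)$.
\end{Ex}

\begin{Ex}
For $H(z)=4z_1-2z_1^2-z_2$ take $X(s)=(s,4s-2s^2)$ and $Y(t)=(t,4t-2t^2)$. Then $m=4-2(s+t)$ and $n=2st$, and the curve $s=2-\frac12(t+\frac1t)$ solves \eqref{eq:ode}. On $I=(\frac12,1)$ this gives
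$$
h(x)=2-\tfrac12\big(x+\tfrac1x\big),\quad k(x)=x,\quad p=\log h,\quad q=\log k,
$$
together with $f=4h-h^2$ and $g=4k-k^2$. In none of the three pairs is one generator an affine function of the other. For a direct check, \eqref{eq:subst} yields $A(u)=4u-u^2-1$ and $B(w)=2e^w+1$, so \eqref{eq:E} reduces to $(s+t)^2-2st=s^2+t^2$.
\end{Ex}

Equation \eqref{eq:E} also governs whether a post-nonlinear causal model can hold in both directions. Zhang and Hyv\"arinen \cite{ZH} list the exceptional distributions under third-order differentiability assumptions. For monotone mechanisms, Theorem \ref{th:E} shows that non-smooth Lipschitz noise creates no further exceptions.

\begin{Cor}
Let $h,q$ be generators on $\R$, let $k,p$ be increasing homeomorphisms of $\R$, and let $\xi,\eta$ be real random variables. Suppose that
\begin{itemize}
\item $\varepsilon=h(\xi)+k(\eta)$ is independent of $\xi$ and has a positive, locally Lipschitz density;
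\item $\varepsilon^*=p(\xi)+q(\eta)$ is independent of $\eta$ and has a positive, continuous density.
\end{itemize}
Then both densities are real analytic and strictly log-concave. In particular, $\varepsilon$ cannot have a Laplace distribution.
\end{Cor}
\begin{proof}
Write the densities as $e^A$ and $e^{-B}$, and let $\mu_\xi,\mu_\eta$ be the marginal laws. The law of $(\xi,\eta)$ is
$$
e^{A(h(x)+k(y))}\dd\mu_\xi(x)\dd k(y)=e^{-B(p(x)+q(y))}\dd p(x)\dd\mu_\eta(y).
$$
So $\mu_\xi$ is equivalent to $\mathrm dp$, and $\mu_\xi\otimes\mathrm dk$ has full support. The function $e^{A(h(x)+k(y))+B(p(x)+q(y))}$ is a density of one product measure with respect to another. It therefore factorizes almost everywhere, and by continuity everywhere. This gives a solution of \eqref{eq:E} with $S=h(\R)$, $T=\R$, $P=p\circ h^{-1}$ and $Q=q\circ k^{-1}$.

Suppose that case (1) of Theorem \ref{th:E} occurs. As $e^A$ is integrable, there is some $u\in\Sigma_A$. Then $P$ is affine on $S_u=S$ and maps onto $\R$, so $S=\R$ and $T_u=\R$. Hence $Q$ is affine with the same slope, $\varepsilon^*$ is an affine function of $\varepsilon$, and $\varepsilon$ is independent of $\eta$ as well. The characteristic functions then satisfy
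$$
|\varphi_{k(\eta)}|=|\varphi_\varepsilon|\,|\varphi_{h(\xi)}|=|\varphi_\varepsilon|^2\,|\varphi_{k(\eta)}|.
$$
So $|\varphi_\varepsilon|=1$ near zero, which is impossible for a law with a density. Thus case (2) occurs, and integrability forces $A''<0<B''$.
\end{proof}

\appendix

\section{Conic pairs: Calculations}

\begin{Lemma}\label{lem:converse}
Let $(X,Y)$ be a conic pair on $R$, and let $P,F,Q,G$ satisfy \eqref{eq:conic}. Then there are functions $A,B$ for which \eqref{eq:E} holds and $A'(s+t)=m(s,t)$.
\end{Lemma}
\begin{proof}
Fix $u\in S+T$ and consider the analytic curve $D(s)=X(s)-Y(u-s)$ on $S_u$. Its derivative is $v(X)+v(Y)$, so $\det(D,\dot D)=0$ by \eqref{eq:trap}. At a zero of $D$ we have $\dot D=2\dot X\neq0$, so $D$ does not vanish identically. On an interval where $D\ne0$ its direction is constant. By analyticity $D$, and hence $\dot D$, stays in one line through the origin. Thus all chords with $s+t=u$, tangents included, have the same slope $a(u)$.

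Choose $s$ with $D(s)\ne0$. As the chord is not vertical, for $u'$ near $u$ we have
$$
a(u')=\frac{X_2(s)-Y_2(u'-s)}{X_1(s)-Y_1(u'-s)},
$$
so $a$ is analytic. Let $A$ be a primitive of $a$ and put $V(s,t)=F(s)+G(t)-A(s+t)$. Then
$$
\partial_sV=\frac{X_2-mX_1}{X_1}=nP',\qquad \partial_tV=\frac{Y_2-mY_1}{Y_1}=nQ'.
$$
In the coordinates $\sigma=P(s)$, $\tau=Q(t)$ this says $\partial_\sigma V=\partial_\tau V$ on a rectangle. Hence $V$ is a function $B$ of $\sigma+\tau$, which is \eqref{eq:E}.
\end{proof}

\end{document}
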